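\documentclass[final,3p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{algorithmic,algorithm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\LL}{\mathsf L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Ext}{\texttt{Extend}}
\newcommand{\tf}{\rightsquigarrow}

\begin{document}

\sloppy

\begin{frontmatter}

\title{Factoring Aperiodic Digraphs with Respect to the Direct Product in Quasipolynomial Time}
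\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Efficient algorithms for factoring digraphs with respect to the direct product
are known only under connectivity or thinness conditions that force the prime
factors to be unique. We show that uniqueness is not needed, and that the
complexity of the problem is governed by the period.

Call a digraph aperiodic if it has no sources or sinks and each of its
components has period one. We give a deterministic algorithm that computes all
factorizations $G\cong A\times B$ of an aperiodic digraph with $n$ vertices in
time $\exp(O(\log^3 n))$. It applies in particular to the strong product of
arbitrary digraphs, connected or not. The running time matches the known bound
for graph isomorphism, and the problem is at least as hard as graph isomorphism
even for strongly connected digraphs. In contrast, for every $p\ge2$ it is
NP-complete to decide whether a strongly connected digraph of period $p$ is
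composite. The same holds for connected bipartite graphs.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Graph products describe a large network in terms of several small ones, and they
serve this purpose in discrete mathematics, computer science and biology, see
\cite{HIK}. The basic algorithmic task is to undo the multiplication, that is, to
compute a \emph{prime factor decomposition} (PFD).

For connected undirected graphs this can be done in polynomial time for the
Cartesian product \cite{IP} and for the strong product \cite{FS,HI14}. Imrich
\cite{Im} did the same for the direct product of connected nonbipartite graphs,
and asked what happens for bipartite and for disconnected graphs. Calderoni,
Margara and Marzolla \cite{CMM} proved that the disconnected case is at least as
hard as graph isomorphism. They left open the connected bipartite case, and also
whether primality testing is harder than isomorphism testing.

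For connected digraphs, the Cartesian product was settled by Feigenbaum
\cite{Fei} and the strong product by Hellmuth and Marc \cite{HM}, who proposed
the direct product as the next problem. McKenzie \cite{McK} had proved that the
PFD with respect to the direct product is unique under a strong connectivity
condition, which asks for alternating walks between any two vertices. Imrich and
Kl\"ockl \cite{IK1,IK2} gave polynomial-time algorithms under related connectivity
and thinness conditions. For general digraphs a heuristic is available
\cite{CMM2}. All of the exact algorithms above work in classes with unique PFD.
Uniqueness already fails for strongly connected digraphs of period one
(Remark~\ref{rem:nonunique}).

In this paper we determine, up to quasipolynomial time, the complexity of
factoring connected digraphs without sources and sinks. If the period is one,
then \emph{all} factorizations can be found in time $\exp(O(\log^3n))$
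(Theorem~\ref{thm:main}). No thinness is assumed, and the digraph may also have
several components of period one. A polynomial bound here would put graph
isomorphism in P (Proposition~\ref{prop:GI}). For each period $p\geq2$, and for
connected bipartite graphs, recognizing products is NP-complete
(Theorem~\ref{thm:NP}). On the classes for which polynomial-time algorithms were
known, those algorithms remain faster.

The algorithm refines a hierarchy of partitions that every factorization has to
respect, and makes one guess at each stage. The candidates for a guess come
either from the Cartesian skeleton or from the factors of a sparse polynomial.
The guess is then carried to the rest of the digraph by isomorphism tests, whose
soundness rests on a cancellation lemma. This works only up to certain
permutations of the vertices, which we call twists, and a last step removes them.
Besides the skeleton \cite{FS,HI09,HM}, the main tools taken from earlier work are
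Lov\'asz's homomorphism counts \cite{Lo67,Lo71}, the linearization of polynomial
factorization by logarithmic derivatives \cite{Ni,Gao}, and Babai's isomorphism
test \cite{Ba}. A connection between disconnected products and polynomials with
nonnegative coefficients has long been known \cite{NH,vdW}.

\section{Preliminaries}

\subsection{Basic Notation}

Digraphs are finite. They may have loops but no multiple arcs. We write $u\to v$
for an arc, and $N^+(X)$ for the set of heads of arcs that start in $X$. A
\emph{graph} is a digraph whose arc relation is symmetric. A digraph is
\emph{reflexive} if every vertex has a loop. Logarithms are to base $2$.

A \emph{walk} may traverse arcs in either direction, and the words
\emph{connected} and \emph{component} refer to such walks. The \emph{net length}
of a walk is its number of forward steps minus its number of backward steps. The
\emph{period} of a connected digraph is the greatest common divisor of the net
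lengths of its closed walks. For strongly connected digraphs this is the usual
period.

\begin{defi}
A digraph is \emph{aperiodic} if every vertex has an in-neighbor and an
out-neighbor, and every component has period one.
\end{defi}

Examples are all reflexive digraphs, all graphs without bipartite components,
and all digraphs with a primitive adjacency matrix.

We use the following theorem as a subroutine. By standard gadgets \cite{Mi} it
also applies to digraphs with colors and further relations of bounded arity.

\begin{thm}[\cite{Ba,He}]\label{thm:Babai}
In time $\exp(O(\log^3n))$ one can decide whether two graphs with $n$ vertices
are isomorphic, and find an isomorphism if there is one.
\end{thm}

\subsection{The Direct and Strong Product}

The \emph{direct product} $A\times B$ has vertex set $V(A)\times V(B)$, and
$(a,b)\to(a',b')$ if and only if $a\to a'$ and $b\to b'$. The sets
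$V(A)\times\{b\}$ and $\{a\}\times V(B)$ are its \emph{layers}. A digraph is
\emph{composite} if it is isomorphic to a product of two digraphs with at least
two vertices each. It is \emph{prime} if it has at least two vertices and is not
composite. The projections are surjective homomorphisms, so factors of aperiodic
digraphs are aperiodic. Adding a loop at every vertex turns the \emph{strong
product} of loopless digraphs into the direct product of reflexive digraphs.

Two vertices of a reflexive graph $H$ are in relation $S$ if they have the same
neighborhood, and $H$ is \emph{thin} if $S$ is trivial. The quotient $H/S$ is
thin. The $S$-classes of $H_1\times H_2$ are the products of $S$-classes, and
$(H_1\times H_2)/S=H_1/S\times H_2/S$.

\begin{thm}[\cite{HI09,HIK,HM}]\label{thm:skeleton}
Given a thin connected reflexive graph $H$ with $m$ vertices, one can compute in
polynomial time a list of at most $m^2$ sets that contains every layer of every
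factorization $H=H_1\times H_2$.
\end{thm}

Indeed, the Cartesian skeleton of $H$ is connected and equals the Cartesian
product of the skeletons of $H_1$ and $H_2$. By the Sabidussi--Vizing theorem
\cite[Chapter~6]{HIK}, the layers are therefore obtained by dividing the at most
$\log m$ Cartesian prime factors of the skeleton into two groups.

\subsection{Counting Homomorphisms}

Let $Q$ be a digraph. A \emph{$Q$-graph} is a digraph $X$ together with a
homomorphism $X\to Q$, whose fibers are called the \emph{levels} of $X$.
Homomorphisms and isomorphisms of $Q$-graphs must preserve the levels, and
$\hom(T,X)$ denotes the number of homomorphisms $T\to X$. Let $X\otimes Y$ be the
subgraph of $X\times Y$ induced by the pairs whose entries lie on the same level.
Then
\[
\hom(T,X\otimes Y)=\hom(T,X)\hom(T,Y).
\]
If $Q$ is a directed path we call $X$ \emph{graded}. A directed path that meets
all levels of a graded digraph is \emph{full}. A graded digraph with a full path
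admits a homomorphism from every graded digraph with the same levels.

The next result is Lov\'asz's theorem for relational structures, with the levels
taken as unary relations.

\begin{thm}[\cite{Lo67}]\label{thm:Lovasz}
Two $Q$-graphs $X$ and $X'$ are isomorphic if and only if $\hom(T,X)=\hom(T,X')$
for all $Q$-graphs $T$.
\end{thm}

We also need to tell $Q$-graphs apart by invariants that are additive and very
small. They are used only in the analysis and are never computed.

\begin{lem}\label{lem:valuation}
Let $\cM_T$ be the monoid, under $\otimes$, of isomorphism types of $Q$-graphs
that admit a homomorphism from $T$. Let $X,X'\in\cM_T$ with
$\hom(T,X)\ne\hom(T,X')$. Then there is a map $v:\cM_T\to\Z$ with $v(X)\neq v(X')$
such that, for all $Y,Z\in \cM_T$,
\[
v(Y\otimes Z)=v(Y)+v(Z)\qquad\text{and}\qquad 0\le v(Y)\le\log|V(Y)|.
\]
\end{lem}

\begin{proof}
Consider finite rooted trees all of whose leaves have depth $h$, multiplied
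levelwise as in \cite{NG}. We construct an injective homomorphism $\nu_h$ from
their isomorphism types to finitely supported vectors of nonnegative integers. It
will have the following property: if no node of $\tau$ has more than $\Delta$
children, then every entry of $\nu_h(\tau)$ is at most $\log\Delta$.

Put $\nu_0=0$. For $h\geq1$ let
\[
f_\tau=\sum_\sigma z^{\nu_{h-1}(\sigma)}\in\Z[z_1,z_2,\dots],
\]
where $\sigma$ runs over the subtrees at the children of the root. The polynomial
$f_\tau$ determines $\tau$ and is multiplicative in $\tau$. Let $\nu_h(\tau)$ be
the vector of exponents in its prime factorization. This determines $f_\tau$,
whose coefficients are positive. These coefficients are at most $\Delta$, so a
prime number has exponent at most $\log\Delta$. The degree of $f_\tau$ in each
variable is at most $\log\Delta$, so the same bound holds for the nonconstant
irreducible factors.

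Now order the $h$ vertices of $T$. For $Y\in\cM_T$ let $\tau(Y)$ be the tree whose
nodes of depth $i$ are the restrictions of homomorphisms $T\to Y$ to the first $i$
vertices. It has $\hom(T,Y)$ leaves, its nodes have at most $|V(Y)|$ children,
and it is multiplicative in $Y$. Since $\tau(X)\not\cong\tau(X')$, some entry of
$\nu_h\circ\tau$ is the required map.
\end{proof}

\section{Twists and the Block Hierarchy}

From now on $G$ is an aperiodic digraph with vertex set $V$ and $n\ge2$ vertices,
and $k=n^2$. The same numbers $n$ and $k$ are used when a construction is applied
to a factor or a component of $G$. In this section we describe the permutations
up to which the algorithm will find coordinates, the partitions along which it
proceeds, and the cancellation lemma behind its tests.

For permutations $g,h$ of $V$ write $g\tf h$ if
\[
u\to v\iff g(u)\to h(v)\qquad\text{for all }u,v\in V.
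\]
Such pairs are known as two-fold automorphisms \cite{LMS}. They form a group, and
$g\tf g$ means that $g\in\Aut(G)$. Let $G^{[j]}$ be the graded digraph on
$V\times\{0,\dots,j\}$ with arcs $(u,t)\to(v,t+1)$ for $u\to v$. Its automorphisms
are exactly the \emph{chains} $g_0\tf g_1\tf\dots\tf g_j$.

\begin{defi}
A permutation $s$ of $V$ is a \emph{twist} if there is a chain
$s\tf\dots\tf\id$. The set of twists is $\Sigma=\Sigma(G)$, and
$\Gamma=\Aut(G)\Sigma$. The digraph $G^s$ has vertex set $V$ and an arc from $u$
to $v$ whenever $u\to s(v)$ in $G$.
\end{defi}

\begin{lem}\label{lem:twists}
\begin{enumerate}[(a)]
\item $\Gamma$ is a group with normal subgroup $\Sigma$. Every twist is joined to
the identity by a chain of length $k$.
\item For each $g\in\Gamma$ there is $h\in\Gamma$ with $g\tf h$. If
$g\tf h\in\Gamma$, then $h^{-1}g\in\Sigma$.
\item $G^s\cong G$ for every twist $s$.
\end{enumerate}
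\end{lem}

\begin{proof}
Chains of equal length can be multiplied and inverted termwise, and a chain that
ends in an automorphism can be prolonged by repeating it. Hence the permutations
joined to $\id$ by a chain of length $t$ form a group $\Sigma_t$ normalized by
$\Aut(G)$, and $\Sigma_t\le\Sigma_{t+1}$. Since $\Sigma_{t+1}$ is determined by
$\Sigma_t$, the sequence increases strictly until it becomes constant. This takes
at most $\log n!\leq k$ steps, which proves (a).

The elements of $\Gamma$ are the first terms of the chains that end in an
automorphism. This gives the first part of (b). If
$g\tf h\tf h_1\tf\dots\tf\gamma\tf\gamma$, then
$h^{-1}g\tf h_1^{-1}h\tf\dots\tf\gamma^{-1}\gamma=\id$, which gives the second.

Finally, if $s\tf s'$, then $u\to s(v)$ is equivalent to $s(u)\to s'(s(v))$. Thus
$s$ is an isomorphism $G^s\to G^{s'}$, and (c) follows by induction along a chain.
\end{proof}

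Every component of $G^{[j]}$ meets level $0$. Let $\Pi_j$ be the resulting
partition of $V$. In particular, $\Pi_0$ consists of singletons.

\begin{lem}\label{lem:components}
Let $A$ and $B$ be aperiodic.
\begin{enumerate}[(a)]
\item The components of $(A\times B)^{[j]}=A^{[j]}\otimes B^{[j]}$ are the
products of components of $A^{[j]}$ and $B^{[j]}$.
\item $\Pi_{j+1}$ is generated by the pairs of vertices that have
$\Pi_j$-equivalent out-neighbors. For $j\ge n$, the blocks of $\Pi_j$ are the
components of $G$.
\item If $A$ and $B$ are connected, then $A\times B$ is connected and aperiodic.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $X$ and $Y$ be components of $A^{[j]}$ and $B^{[j]}$. All their vertices
lie on full paths. Hence $X\otimes Y$ is covered by the connected subgraphs
$X\otimes\beta\cong X$, where $\beta$ is a full path of $Y$. Each of them meets
the connected subgraph $\alpha\otimes Y$, where $\alpha$ is a fixed full path of
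$X$.

(b) The first claim holds because levels $1,\dots,j+1$ of $G^{[j+1]}$ form a copy
of $G^{[j]}$. So $\Pi_{j+1}$ is determined by $\Pi_j$. It is at least as coarse
as $\Pi_j$, and hence the sequence is constant from $j=n$ on. In a component of
period one, any two vertices are joined by a walk of net length $0$. For large
$j$, the middle level of $G^{[2j]}$ over this component therefore lies in a single
component of $G^{[2j]}$. Every vertex is joined to the middle level by a directed
path, so the component of $G$ is a block of $\Pi_{2j}$.

(c) By (a) and (b), any two vertices of $A\times B$ are joined by a walk of net
length $0$. For the two ends of an arc this gives a closed walk of net length $1$.
\end{proof}

For $j\ge1$ let $O_j$ be the reflexive graph whose vertices are the components of
$G^{[j-1]}$, two of them being adjacent if they have a common out-neighbor on
level $j$ of $G^{[j]}$. We identify these vertices with the blocks of $\Pi_{j-1}$.
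The components of $O_j$ then correspond to the blocks of $\Pi_j$. Let $\Theta_j$
be the partition of $V$ given by the $S$-classes of $O_j$.

\begin{defi}
The \emph{block hierarchy} $\cP_0,\dots,\cP_{2n+1}$ of $G$ is the sequence of
partitions
\[
\{V\},\ \Pi_n,\ \Theta_n,\ \Pi_{n-1},\ \Theta_{n-1},\ \dots,\ \Pi_1,\ \Theta_1,\ \Pi_0 .
\]
The \emph{sub-blocks} of a block $C$ of $\cP_i$ are the blocks of $\cP_{i+1}$
contained in $C$.
\end{defi}

Each of these partitions refines the previous one and is computable in polynomial
time. They are invariant under $\Gamma$, since elements of $\Gamma$ extend to
automorphisms of every $G^{[j]}$. Lemma~\ref{lem:components}(a) gives
$O_j(A\times B)=O_j(A)\times O_j(B)$. Hence the blocks of $\cP_i(A\times B)$ are
the products of blocks of $\cP_i(A)$ and $\cP_i(B)$.

A \emph{weight} on a digraph assigns a positive integer to each vertex. Let
$\Gamma_c$ be the group of elements of $\Gamma$ that preserve the weight $c$. The
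next construction turns questions about $\Gamma_c$ into isomorphism tests.

\begin{defi}
Let $H$ be a digraph with a weight $c$, and let $W\subseteq V(H)$. The
\emph{lollipop} $\LL(H,c,W)$ is obtained from $H^{[k]}$ as follows.
\begin{enumerate}[(i)]
\item Add the arcs of $H$ within level $k$.
\item Give each vertex $(x,0)$ its own $c(x)$ new in-neighbors, on level $-1$.
\item If $x\in W$, give each of these $c(x)$ vertices one new in-neighbor, on
level $-2$.
\end{enumerate}
It is a $Q_k$-graph, where $Q_k$ is the path $-2\to-1\to\dots\to k$ with a loop
at $k$.
\end{defi}

Writing $c_Ac_B$ for the weight $(a,b)\mapsto c_A(a)c_B(b)$, we have
\begin{equation}\label{eq:lolliprod}
\LL(A\times B,c_Ac_B,W_A\times W_B)\cong\LL(A,c_A,W_A)\otimes\LL(B,c_B,W_B).
\end{equation}
Let $H$ and $H'$ have at most $n$ vertices. By Lemma~\ref{lem:twists}(a),
$\LL(H,c,W)\cong\LL(H',c',W')$ if and only if $c$ and $W$ are carried to $c'$ and
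$W'$ by a map $fs$, where $s\in\Sigma(H)$ and $f:H\to H'$ is an isomorphism. In
particular,
\begin{equation}\label{eq:lolliiso}
\LL(G,c,W)\cong\LL(G,c,W')\iff g(W)=W'\text{ for some }g\in\Gamma_c.
\end{equation}

The following lemma adapts Lov\'asz's cancellation argument \cite{Lo71}. Its last
step is an elementary group case of the loop lemma of \cite{BKN}.

\begin{lem}\label{lem:cancel}
Let $X=\LL(H,c,W)$ and $X'=\LL(H',c',W')$, where $H$ and $H'$ are aperiodic with
at most $n$ vertices. Let $Z=\LL(J,e,R)$, where $J$ is aperiodic and
$R\ne\emptyset$. If $\hom(T,X)=\hom(T,X')$ for every $Q_k$-graph $T$ that admits a
homomorphism to $Z$, then $X\cong X'$. In particular, $X\otimes Z\cong X'\otimes Z$
implies $X\cong X'$.
\end{lem}

\begin{proof}
Regard $X\otimes Z$ and $X'\otimes Z$ as $Z$-graphs. The homomorphisms from a
$Z$-graph $T$ to $X\otimes Z$ correspond to the homomorphisms of $Q_k$-graphs
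$T\to X$. By Theorem~\ref{thm:Lovasz}, the two $Z$-graphs are isomorphic. So for
each vertex $z$ of $Z$ there is a bijection $h_z$ between the corresponding
levels of $X$ and $X'$, and $(h_z,h_{z'})$ preserves arcs and non-arcs whenever
$z\to z'$. Choose a path $z_{-2}\to z_{-1}\to\dots\to z_k$ through the levels of
$Z$. Then $h_{z_0}$ carries $c$ to $c'$ and $W$ to $W'$.

Identify level $k$ of $Z$ with $J$. If $u\to v$ and $u'\to v'$ in $J$, then
$h_u^{-1}h_{u'}\tf h_v^{-1}h_{v'}$. By induction on $j$ and
Lemma~\ref{lem:components}(b), it follows that $h_u^{-1}h_{u'}\in\Sigma(H)$
whenever $u$ and $u'$ are $\Pi_j$-equivalent. Hence this holds whenever they lie
in the same component of $J$.

Take an arc $z_k\to z$ in $J$ and a chain
$h_{z_k}^{-1}h_z=s_0\tf s_1\tf\dots\tf s_\ell=\id$. Put $f_0=h_{z_k}$ and
$f_{i+1}=f_is_i$. The pair $(f_0,f_1)=(h_{z_k},h_z)$ preserves arcs and non-arcs.
By induction, so does each pair $(f_{i+1},f_{i+2})=(f_is_i,f_{i+1}s_{i+1})$. Since
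$f_{\ell+1}=f_\ell$, the map $f=f_\ell$ is an isomorphism $H\to H'$. Multiplying
the sequence $h_{z_0},\dots,h_{z_k},f_1,\dots,f_\ell$ by $f^{-1}$ on the left gives
a chain that ends in $\id$. Thus $h_{z_0}\in f\,\Sigma(H)$, and $X\cong X'$.
\end{proof}

We can now say what the algorithm looks for.

\begin{defi}
Let $\iota:G\to A\times B$ be an isomorphism. A \emph{chart} of this
factorization is a bijection $\varphi=\iota g$ with $g\in\Gamma$. It is
\emph{compatible} with a weight $c$ if $c\circ\varphi^{-1}=c_Ac_B$ for weights
$c_A$ on $A$ and $c_B$ on $B$.
\end{defi}

We say that $W=W_A\times W_B$ \emph{in} $\varphi$ if $\varphi(W)=W_A\times W_B$. A
chart need not be an isomorphism $G\to A\times B$. However, it is the map on level
$0$ of an isomorphism $G^{[j]}\to A^{[j]}\otimes B^{[j]}$ for every $j$, and
likewise for lollipops. So in any chart a block of $\cP_i$ has the form
$C=C_A\times C_B$. Its \emph{slices} are the sets $C_A\times D_B$ and
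$D_A\times C_B$, where $D_A$ and $D_B$ are sub-blocks of $C_A$ and $C_B$. If
$\varphi$ is compatible with $c$ and $g\in\Gamma_c$, then $\varphi g$ is
compatible with $c$, with the same $c_A$ and $c_B$.

\section{Algorithms}

The computation has four parts. Section~\ref{sec:split} solves a factorization
problem for multisets. Section~\ref{sec:slices} uses it to list the possible
slices of one block. Section~\ref{sec:coord} passes down the block hierarchy and
produces the coordinates of a chart (Algorithm~\ref{alg:coord}). In
Section~\ref{sec:factor}, two such passes yield a factor
(Algorithm~\ref{alg:factor}).

\subsection{Splitting a Multiset}\label{sec:split}

The next lemma amounts to factoring a sparse polynomial. The difficulty is that
the polynomial has small degree only in coordinates that we cannot compute. We
therefore use linear equations for logarithmic derivatives, which do not depend
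on the coordinates. Such equations underlie the algorithms of Niederreiter
\cite{Ni} and Gao \cite{Gao}. The count of irreducible factors in Step~2 follows
the bound of Chuyoon and Shpilka \cite{CS}.

\begin{lem}\label{lem:split}
Let $\Omega$ be a set with $m\ge2$ elements, and let $d\ge\log m$ be a given
integer. Let $t$ be a map from $\Omega$ to a commutative monoid, given by an
oracle that decides whether $t(x)t(y)=t(x')t(y')$. Assume that whenever
$t(x)\ne t(y)$, there is a homomorphism $v$ from the monoid generated by
$t(\Omega)$ to $(\Z,+)$ that separates $t(x)$ from $t(y)$ and maps $t(\Omega)$ into
$[0,d]$.

Then in time $m^{O(d^2)}$ one can compute a list of subsets of $\Omega$ with the
following property. For every identification $\Omega=\Omega_1\times\Omega_2$ such
that
\begin{equation}\label{eq:square}
t(a,b)\,t(a',b')=t(a,b')\,t(a',b)\qquad\text{for all }a,a'\in\Omega_1,\ b,b'\in\Omega_2,
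\end{equation}
each set $\Omega_1\times\{b\}$ is mapped to a listed set by a permutation of
$\Omega$ that preserves $t$.
\end{lem}

\begin{proof}
\emph{Step 1: a polynomial.}
Take the free abelian group on $\Omega$, impose $x+y=x'+y'$ whenever
$t(x)t(y)=t(x')t(y')$, and divide by the torsion subgroup. The result
$\Lambda\cong\Z^r$ can be computed in polynomial time. Order it
lexicographically, let $x_0\in\Omega$ have the least image, and let
$u(x)\in\Lambda$ be the image of $x-x_0$. Every $v$ in the hypothesis induces a
linear map $\Lambda\to\Z$. Hence $u(x)=u(y)$ if and only if $t(x)=t(y)$. Moreover,
any two elements of $I=u(\Omega)$ are separated by a linear map that sends $I$
into an interval of length $d$. In particular,
\begin{equation}\label{eq:nondiv}
s\notin p\Lambda\qquad\text{for all }s\in I\setminus\{0\}\text{ and all primes }p>d.
\end{equation}

Consider the Laurent polynomial $P=\sum_{x\in\Omega}z^{u(x)}$ in $z_1,\dots,z_r$.
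Suppose that \eqref{eq:square} holds, and write $x_0=(a_0,b_0)$. Then
$u(a,b)=u(a,b_0)+u(a_0,b)$. Hence $P=FH$, where
\[
F=\sum_az^{u(a,b_0)},\qquad H=\sum_bz^{u(a_0,b)}.
\]
Both factors are supported on $I$. The multiset of values of $u$ on
$\Omega_1\times\{b\}$ is given by $z^sF$ for some $s\in I$. It therefore suffices
to list $m^{O(d^2)}$ candidates for $F$. For each candidate and each $s\in I$ we
then output one subset with the corresponding multiset, if there is one.

We write $P_s$ for the coefficient of $z^s$ in $P$, and similarly for other
polynomials. Fix a prime $p>d$ that does not divide $P_0$. In Steps 2--4 we work
over $\F_p$.

\emph{Step 2: $P$ has at most $d\log m$ irreducible factors.}
We show by induction on $\ell$ that a polynomial supported on $I$ with $\ell\geq 1$
terms has at most $d\log\ell$ irreducible factors. Monomials are units, so let
$\ell\ge2$. Choose a linear map $v$ as above that is not constant on the support.
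The difference between the largest and the smallest value of $v$ on the support
is additive under multiplication. So at most $d$ of the factors are not
$v$-homogeneous. The product of the remaining factors divides every
$v$-homogeneous part of the polynomial, and one of these parts has between $1$
and $\ell/2$ terms.

\emph{Step 3: a small linear space.}
Let $\theta_i=z_i\,\partial/\partial z_i$ and $\theta=(\theta_1,\dots,\theta_r)$.
Let $\mathcal G_p$ be the set of vectors $g=(g_1,\dots,g_r)$ of polynomials
supported on $I\setminus\{0\}$ such that $g/P=\theta\rho/\rho$ for some nonzero
rational function $\rho$. It contains $g=H\,\theta F$, with $\rho=F$.

Cartier's theorem \cite[Section~9.2]{GS} says that a differential form over
$\F_p(z_1,\dots,z_r)$ equals $d\rho/\rho$ for some $\rho$ if and only if it is
closed and fixed by the Cartier operator. For the form
$\sum_i(g_i/P)\,dz_i/z_i$ these two conditions read
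\[
\theta_i(g_j/P)=\theta_j(g_i/P),\qquad \Psi(P^{p-1}g_i)=g_i\qquad(1\le i,j\le r),
\]
where $\Psi(\sum_sc_sz^s)=\sum_sc_{ps}z^s$. They are $\F_p$-linear in $g$. Thus
$\mathcal G_p$ is a vector space, and a basis can be computed in time $m^{O(p)}$.

We claim that $\dim\mathcal G_p\le d\log m$. Factoring $\rho$ gives
\[
g/P=\lambda+\sum_\pi e_\pi\,\theta\pi/\pi ,
\]
with $\lambda\in\F_p^r$, $e_\pi\in\F_p$ and pairwise non-associate irreducibles
$\pi$. No $\pi$ divides all the $\theta_i\pi$. Otherwise, comparing Newton
polytopes, each quotient would be a constant. Then all exponents of $\pi$ would be
congruent modulo $p$, and $\pi$ would be a monomial times a $p$-th power. Hence
each $\pi$ with $e_\pi\ne0$ is a pole of $g/P$ and divides $P$. The $e_\pi$ also
determine $\lambda$, because $g$ has no constant term and $P_0\ne0$. The claim now
follows from Step~2.

\emph{Step 4: recovering $F$.}
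For $g=H\,\theta F$ we have $P\,\theta F=Fg$. All exponents involved are at least
$0$ in the order of $\Lambda$, and $g$ has no constant term. Comparing
coefficients at $s\in I\setminus\{0\}$ therefore expresses the vector
$P_0F_s\,s\in\F_p^r$ in terms of $P$, $g$ and the coefficients $F_{s'}$ with
$s'<s$. By \eqref{eq:nondiv}, this determines $F_s$. So $F$ modulo $p$ is easily
computed from $g$ and $F_0$.

\emph{Step 5: combining primes.}
By Chebyshev's estimates there is a constant $C$ such that the primes in
$(d,Cd]$ have product greater than $m^2$. Those that divide $P_0$ have product at
most $m$. Among the others choose a minimal set whose product $M$ exceeds $m$.
Then $M\le Cdm$. The coefficients of $F$ lie in $[0,m]$, so $F$ is determined by
$F_0$ and one element of $\mathcal G_p$ for each chosen prime. There are at most
$m\,M^{d\log m}=m^{O(d^2)}$ such choices.
\end{proof}

\subsection{Listing the Slices of a Block}\label{sec:slices}

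All weights used below are bounded by a fixed polynomial in $n$.

\begin{prop}\label{prop:list}
Let $c$ be a weight, and let $C$ be a block of $\cP_i$, $i\le2n$, with $m$
sub-blocks. In time $\exp(O(\log^3n))$ one can compute a list $\cL(C)$ of at most
$m^{O(\log^2n)}$ subsets of $C$ with the following property. For every
factorization of $G$, every chart compatible with $c$, and every slice $Z$ of $C$
in this chart, there is $g\in\Gamma_c$ that is the identity outside $C$ and
satisfies $g(Z)\in\cL(C)$.
\end{prop}

\begin{proof}
If $m=1$, take $\cL(C)=\{C\}$. Otherwise there are three cases.

\emph{Case 1: $\cP_i=\Pi_j$ and $\cP_{i+1}=\Theta_j$.}
The block $C$ corresponds to a component $H$ of $O_j$, and its sub-blocks to the
vertices of $H/S$. A chart gives a factorization of $H/S$ whose layers are the
slices. So Theorem~\ref{thm:skeleton} provides the list, with $g=\id$.

In the other two cases we apply Lemma~\ref{lem:split}, with $d=O(\log n)$, to the
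set $\cK$ of sub-blocks of $C$. In a chart we have $\cK=\cK_A\times\cK_B$, and the
slices are the unions of the sets $\cK_A\times\{b\}$ and $\{a\}\times\cK_B$. We
must define a map $t$ on $\cK$ such that
\begin{enumerate}[(i)]
\item the oracle consists of isomorphism tests of polynomial size;
\item the separating homomorphisms $v$ exist;
\item \eqref{eq:square} holds in every chart compatible with $c$;
\item every permutation of $\cK$ that preserves $t$ is induced by an element of
$\Gamma_c$ that is the identity outside $C$.
\end{enumerate}

\emph{Case 2: $\cP_i=\Theta_j$ and $\cP_{i+1}=\Pi_{j-1}$.}
Here $\cK$ is an $S$-class, and hence a clique, of $O_j$. For $E\in\cK$ let
$\widehat E$ be the following graded digraph with levels $-1,\dots,j$. Take the
component $E$ of $G^{[j-1]}$ together with its outgoing arcs to level $j$ of
$G^{[j]}$ and their heads. Then give each vertex $(x,0)$ its own $c(x)$
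in-neighbors. Let $E\star F$ be obtained from $\widehat E\otimes\widehat F$ by
keeping on level $j$ only the pairs with equal entries. Put
\[
t(E)=(E\star F)_{F\in\cK},
\]
a tuple of isomorphism types, multiplied entrywise by $\otimes$. Then (i) holds.
Since $\cK$ is a clique, each $E\star F$ contains a full path. So (ii) follows from
Theorem~\ref{thm:Lovasz} and Lemma~\ref{lem:valuation}. In a compatible chart
\[
(E_A\times E_B)\star(F_A\times F_B)\cong(E_A\star F_A)\otimes(E_B\star F_B),
\]
which gives (iii).

For (iv), let $T$ be a graded digraph, and let $\eta$ map its level $j$ to $V$.
Let $\mu_E(\eta)$ be the number of homomorphisms $T\to\widehat E$ that extend
$\eta$. Then
\[
\hom(T,E\star F)=\sum_\eta\mu_E(\eta)\mu_F(\eta)=\langle\mu_E,\mu_F\rangle .
\]
If $t(E)=t(E')$, then taking $F=E$ and $F=E'$ shows that
$\langle\mu_E-\mu_{E'},\mu_E-\mu_{E'}\rangle=0$. Thus $\mu_E=\mu_{E'}$ for all
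$T$. Apply Theorem~\ref{thm:Lovasz}, taking for $Q$ the path whose last vertex is
replaced by a copy of $V$. It gives an isomorphism $\widehat E\to\widehat{E'}$ that
is the identity on level $j$. For a permutation of $\cK$ that preserves $t$, these
isomorphisms combine with the identity elsewhere to an automorphism of $G^{[j]}$
that fixes level $j$ pointwise. On level $0$ it is a twist that preserves $c$ and
is the identity outside $C$.

\emph{Case 3: $i=0$.}
Now $C=V$, and $\cK$ is the set of components of $G$. Let $t(E)$ be the
isomorphism type of $\LL(E,c,V(E))$. Then (i) holds, and (iii) follows from
\eqref{eq:lolliprod}. A permutation that preserves $t$ is induced by an
automorphism of $\LL(G,c,V)$, which gives (iv). The product $Z$ of all the $t(F)$,
$F\in\cK$, is a lollipop of an aperiodic digraph, by \eqref{eq:lolliprod} and
Lemma~\ref{lem:components}(c). If $t(E)\ne t(E')$, then Lemma~\ref{lem:cancel}
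gives a $T$ that maps to $Z$ and satisfies $\hom(T,t(E))\ne\hom(T,t(E'))$. This $T$
maps to every $t(F)$, so Lemma~\ref{lem:valuation} yields (ii).

The time bound follows from Lemma~\ref{lem:split} and Theorem~\ref{thm:Babai}.
\end{proof}

\subsection{Computing Coordinates}\label{sec:coord}

Guessing a slice in every block would be too expensive. The next proposition
shows that one slice is enough: matching slices in the other blocks can be found
without further guessing.

\begin{prop}\label{prop:extend}
Let $\varphi$ be a chart compatible with $c$, and assume that vertices of equal
weight lie in the same block of $\cP_i$. Let $C_B$ be a block of $\cP_i(B)$ with a
sub-block $D_B$, and let $\emptyset\ne Y\subseteq V(A)$. Suppose that we are given
$c$ and the subsets of $V$ that in $\varphi$ are
\[
M=V(A)\times C_B,\qquad R=Y\times C_B,\qquad R'=Y\times D_B .
\]
Then in time $\exp(O(\log^3n))$ we can compute a set $\Ext(M,R,R')$ that equals
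$V(A)\times D_B$ in some chart $\varphi g$ with $g\in\Gamma_c$. The same procedure
works with $A$ and $B$ interchanged.
\end{prop}

\begin{proof}
Let $C_1,\dots,C_\ell$ be the blocks of $\cP_i$ contained in $M$, and write
$M_q=C_1\cup\dots\cup C_q=Y_q\times C_B$. The group $\Gamma_c$ maps each block to
itself, so this formula holds in all charts of $\varphi\Gamma_c$. Starting with
$W_0=\emptyset$, we construct sets $W_q$ such that $W_q=Y_q\times D_B$ in some chart
$\varphi_q\in\varphi\Gamma_c$. The output is $W_\ell$.

Abbreviate $\LL(G,c,W)$ to $\LL(W)$. Given $W_q$, search for $Z\in\cL(C_{q+1})$
such that
\begin{equation}\label{eq:test}
\LL(W_q\cup Z)\otimes\LL(R)\;\cong\;\LL(M_{q+1})\otimes\LL(R').
\end{equation}
Put $W_{q+1}=W_q\cup Z$ for the first such $Z$.

To see that this works, let $W^*$ be the set that equals $Y_{q+1}\times D_B$ in
$\varphi_q$. Apply \eqref{eq:lolliprod}, using the chart $\varphi_q$ for $W^*$ and
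the chart $\varphi$ for the other three sets. Both $\LL(W^*)\otimes\LL(R)$ and
$\LL(M_{q+1})\otimes\LL(R')$ are then isomorphic to
\[
\LL(A,c_A,Y_{q+1})\otimes\LL(A,c_A,Y)\otimes\LL(B,c_B,C_B)\otimes\LL(B,c_B,D_B).
\]
By Lemma~\ref{lem:cancel}, condition \eqref{eq:test} is therefore equivalent to
$\LL(W_q\cup Z)\cong\LL(W^*)$. By \eqref{eq:lolliiso}, this means that
$g(W_q\cup Z)=W^*$ for some $g\in\Gamma_c$.

Now $W^*$ is the union of $W_q$ and a slice of $C_{q+1}$. So
Proposition~\ref{prop:list} shows that some listed $Z$ passes the test. For any
$Z$ that passes, we may take $\varphi_{q+1}=\varphi_qg$.
\end{proof}

In a given chart, we call the sets $X\times V(B)$ \emph{$A$-cylinders} and the
sets $V(A)\times Y$ \emph{$B$-cylinders}. The \emph{coordinate partitions} of the
chart are the partitions of $V$ into the sets $\{a\}\times V(B)$ and into the sets
$V(A)\times\{b\}$.

Algorithm~\ref{alg:coord} collects cylinders and records them in a weight. Number
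the classes of vertices that lie in the same members of $\cA$ and of all the
$\cA_i$, and let $\alpha(x)\le n$ be the number of the class of $x$. Define
$\beta(x)$ in the same way from $\cB$ and the $\cB_i$. Before each use of $\cL$ or
$\Ext$, set
\[
c(x)=p_{2\alpha(x)}\,p_{2\beta(x)+1},
\]
where $p_j$ is the $j$-th prime. A permutation preserves $c$ if and only if it
maps every recorded set to itself. A chart is compatible with $c$ if the recorded
sets are cylinders of their respective kinds. A branch of the algorithm is
abandoned if one of its steps cannot be carried out, or if a while-loop runs more
than $n$ times.

\begin{algorithm}[t]
\caption{\texttt{Coordinates}}
\label{alg:coord}
\begin{algorithmic}[1]
\STATE \textbf{INPUT:} an aperiodic digraph $G$ and families $\cA,\cB$ of at most $n$ subsets of $V$ each;
\STATE $\cA_0,\cB_0\gets\{V\}$, and $\cA_i,\cB_i\gets\emptyset$ for $i\geq 1$;
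\FOR{$i=0,\dots,2n$}
  \STATE Take a block $C$ of $\cP_i$ with the fewest sub-blocks, and $M\in\cB_i$ with $C\subseteq M$;
  \STATE Branch over all $R'\in\cL(C)$; \label{l:branch}
  \STATE $M'\gets\Ext(M,C,R')$, and add $M'$ to $\cB_{i+1}$; \label{l:first}
  \WHILE{some block $E\subseteq M'$ of $\cP_{i+1}$ is not covered by $\cA_{i+1}$}
    \STATE Take $K\in\cA_i$ with $E\subseteq K$, and add $\Ext(K,K\cap M',E)$ to $\cA_{i+1}$; \label{l:A}
  \ENDWHILE
  \STATE Take any $K'\in\cA_{i+1}$;
  \WHILE{some block $E\subseteq K'$ of $\cP_{i+1}$ is not covered by $\cB_{i+1}$}
    \STATE Take $M\in\cB_i$ with $E\subseteq M$, and add $\Ext(M,M\cap K',E)$ to $\cB_{i+1}$;
  \ENDWHILE
\ENDFOR
\STATE \textbf{OUTPUT:} the pairs $(\cA_{2n+1},\cB_{2n+1})$ of all completed branches;
\end{algorithmic}
\end{algorithm}

\begin{prop}\label{prop:coord}
Algorithm~\ref{alg:coord} runs in time $\exp(O(\log^3n))$. Let $\varphi$ be a
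chart in which the members of $\cA$ are $A$-cylinders and the members of $\cB$ are
$B$-cylinders. Then the output contains the pair of coordinate partitions of a
chart $\varphi g$, where $g\in\Gamma$ maps every member of $\cA\cup\cB$ to itself.
\end{prop}

\begin{proof}
Let $m_i$ be the least number of sub-blocks of a block of $\cP_i$. Then
$|\cP_{i+1}|\ge m_i|\cP_i|$, and so $\prod_im_i\le n$. By
Proposition~\ref{prop:list}, the number of branches is at most
$\prod_im_i^{O(\log^2n)}\le n^{O(\log^2n)}$. Each branch makes polynomially many
calls of $\cL$ and $\Ext$. This proves the time bound.

For correctness we follow one branch and maintain a current chart, initially
$\varphi$. The chart is changed only by elements of $\Gamma_c$ for the current
weight $c$, so all recorded sets keep their coordinates. The invariant at the
start of round $i$ is that
\[
\cA_i=\{C_A\times V(B)\mid C_A\in\cP_i(A)\},\qquad
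\cB_i=\{V(A)\times C_B\mid C_B\in\cP_i(B)\}.
\]
It holds for $i=0$. It implies that, throughout round $i$, vertices of equal weight
lie in the same block of $\cP_i$.

Write $C=C_A\times C_B$. By Proposition~\ref{prop:list}, some choice in
Line~\ref{l:branch} is a slice $R'=C_A\times D_B$ after a change of chart. By
Proposition~\ref{prop:extend} and another change of chart, Line~\ref{l:first} gives
$M'=V(A)\times D_B$.

In Line~\ref{l:A} we have $E=D_A\times D_B$ in the current chart, where $D_A$ is a
block of $\cP_{i+1}(A)$ whose cylinder is not yet in $\cA_{i+1}$. Moreover,
$K=C_A'\times V(B)$ and $K\cap M'=C_A'\times D_B$, where $C_A'$ is the block of
$\cP_i(A)$ that contains $D_A$. By Proposition~\ref{prop:extend} with $A$ and $B$
interchanged, the set added is $D_A\times V(B)$ in the next chart. So the loop ends
after at most $n$ steps, and $\cA_{i+1}$ is as required. The second loop completes
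$\cB_{i+1}$ in the same way.

Since $\cP_{2n+1}$ consists of singletons, the invariant for $i=2n+1$ is the
assertion.
\end{proof}

\subsection{Factoring Aperiodic Digraphs}\label{sec:factor}

A chart does not yet give a factor, because the tails and the heads of the arcs
are described by two different charts. Algorithm~\ref{alg:factor} computes both
and matches them by a twist.

\begin{algorithm}[t]
\caption{\texttt{All Factorizations}}
\label{alg:factor}
\begin{algorithmic}[1]
\STATE \textbf{INPUT:} an aperiodic digraph $G$;
\FOR{each pair of partitions $(\cX,\cY)$ returned by Algorithm~\ref{alg:coord} for $\cA=\cB=\emptyset$}
  \STATE $\cA\gets\{N^+(X)\mid X\in\cX\}$, \ $\cB\gets\{N^+(Y)\mid Y\in\cY\}$;
  \FOR{each pair of partitions $(\cX',\cY')$ returned by Algorithm~\ref{alg:coord} for $\cA,\cB$}
    \STATE Search for a twist $s$ that maps $\cX$ onto $\cX'$; \label{l:twist}
    \STATE If there is one, save the digraph on $\cX$ in which $X_1\to X_2$ whenever $G$ has an arc from $X_1$ to $s(X_2)$; \label{l:save}
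  \ENDFOR
\ENDFOR
\STATE \textbf{OUTPUT:} all pairs $(A',B')$ of saved digraphs with $A'\times B'\cong G$;
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:main}
Let $G$ be an aperiodic digraph with $n$ vertices. Algorithm~\ref{alg:factor}
computes, up to isomorphism, all pairs $(A,B)$ with $G\cong A\times B$ in time
$\exp(O(\log^3n))$. In particular, a PFD of $G$ can be computed within this time.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:twists}(a), Line~\ref{l:twist} asks for an automorphism of
$G^{[k]}$ that fixes level $k$ pointwise and maps $\cX$ to $\cX'$ on level $0$.
This is one isomorphism test. So the time bound follows from
Proposition~\ref{prop:coord} and Theorem~\ref{thm:Babai}. Every output pair is a
factorization. It remains to show that for every isomorphism
$\iota:G\to A\times B$ some saved digraph is isomorphic to $A$. The same then holds
for $B$ by symmetry.

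By Proposition~\ref{prop:coord}, one pair $(\cX,\cY)$ consists of the coordinate
partitions of a chart $\varphi=\iota g$. Choose $h\in\Gamma$ with $g\tf h$, and put
$\psi=\iota h$. Then
\begin{equation}\label{eq:twocharts}
u\to v\text{ in }G\iff\varphi(u)\to\psi(v)\text{ in }A\times B .
\end{equation}
As $A$ and $B$ have no sources, the members of $\cA$ and $\cB$ are $A$-cylinders
and $B$-cylinders in $\psi$. Hence one pair $(\cX',\cY')$ consists of the
coordinate partitions of a chart $\psi h'$, where $h'\in\Gamma$ maps each of these
members to itself. By \eqref{eq:twocharts}, each out-neighborhood in $G$ is the
intersection of a member of $\cA$ and a member of $\cB$. So $h'$ preserves all
out-neighborhoods, that is, $\id\tf h'$. Therefore $g\tf hh'$. Replacing $h$ by
$hh'$, we may assume that $(\cX',\cY')$ belongs to $\psi$ itself.

By Lemma~\ref{lem:twists}(b), $s_0=h^{-1}g=\psi^{-1}\varphi$ is a twist, and it
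maps $\cX$ onto $\cX'$. Thus Line~\ref{l:twist} finds a twist $s$, possibly
different from $s_0$. Put $\tau=\psi s\varphi^{-1}$. There is a permutation $\sigma$
of $V(A)$ such that
\[
\tau(\{a\}\times V(B))=\{\sigma(a)\}\times V(B)\qquad\text{for all }a\in V(A).
\]
By \eqref{eq:twocharts}, the digraph saved in Line~\ref{l:save} is isomorphic to
$A^\sigma$. In view of Lemma~\ref{lem:twists}(c), it suffices to show that $\sigma$
is a twist of $A$.

Since $\Sigma$ is normal in $\Gamma$, the permutation
$\tau=\iota\,g(s_0^{-1}s)g^{-1}\iota^{-1}$ is a twist of $A\times B$. So
$A^{[k]}\otimes B^{[k]}$ has an automorphism that is $\tau$ on level $0$ and the
identity on level $k$. Let $T$ be a graded digraph with levels $0,\dots,k$, and let
$\xi$ and $\eta$ map its levels $0$ and $k$ to $V(A)$. Let $\mu(\xi,\eta)$ be the
number of homomorphisms $T\to A^{[k]}$ that extend $\xi$ and $\eta$. Fix
$b\in V(B)$, and let $\kappa$ be the number of homomorphisms $T\to B^{[k]}$ that
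send all of level $k$ to $b$. Then $\kappa>0$, because a full path ends in $b$.

There are exactly $\mu(\xi,\eta)\kappa$ homomorphisms $T\to A^{[k]}\otimes B^{[k]}$
whose $A$-coordinate on level $0$ is $\xi$ and which equal $(\eta,b)$ on level $k$.
Composing with the above automorphism shows that
$\mu(\xi,\eta)=\mu(\sigma\xi,\eta)$. Apply Theorem~\ref{thm:Lovasz}, taking for $Q$
the path with both ends replaced by copies of $V(A)$. It gives an automorphism of
$A^{[k]}$ that is $\sigma$ on level $0$ and the identity on level $k$. Hence
$\sigma\in\Sigma(A)$.

Factors of $G$ are aperiodic, so a PFD is obtained by recursion.
\end{proof}

\begin{cor}
In time $\exp(O(\log^3n))$ one can compute all factorizations into two factors of
\begin{enumerate}[(a)]
\item an arbitrary loopless digraph with respect to the strong product, and
\item a graph without bipartite components with respect to the direct product.
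\end{enumerate}
\end{cor}

\section{Lower Bounds}

We first show that isomorphism tests cannot be avoided, even when the digraph is
strongly connected. For disconnected graphs this was proved in \cite{CMM}.

\begin{prop}\label{prop:GI}
Graph isomorphism reduces in polynomial time to deciding whether a strongly
connected aperiodic digraph is composite.
\end{prop}

\begin{proof}
Let $L$ be a graded digraph with two levels $X,Y$ and no isolated vertices. Let
$\Phi(L)$ be the digraph on $X\times Y$ in which $(x,y)\to(x',y')$ if and only if
$x\to y'$. Then $\Phi(L\otimes L')\cong\Phi(L)\times\Phi(L')$. Any two vertices of
$\Phi(L)$ are joined by a directed walk of length $2$, so $\Phi(L)$ is strongly
connected and aperiodic.

Call two vertices of a graded digraph \emph{twins} if they lie on the same level
and have the same neighbors. For an aperiodic digraph $A$ let $\bar A$ be $A^{[1]}$
with twins identified. Then $\overline{A\times B}\cong\bar A\otimes\bar B$. If $L$
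has no twins, then $\overline{\Phi(L)}\cong L$.

\emph{Claim.} If $L$ has no twins, has a prime number of components, and $\Phi(L)$
is composite, then the components of $L$ have a common $\otimes$-factor with at
least two vertices on each level.

Let $\Phi(L)\cong A\times B$ be a nontrivial factorization. Then
$L\cong\bar A\otimes\bar B$. The numbers of components multiply, so we may assume
that $\bar A$ is connected. It is then a factor of every component of $L$. If one
of its levels had only one vertex, then $\bar A$ would be a single arc, and $A$
would contain all possible arcs. Two distinct vertices of $\Phi(L)$ would then
have the same in-neighbors and the same out-neighbors. This is impossible, as $L$
has no twins. The claim is proved.

Now take two graphs of the same order. By adding universal vertices we may assume
that they are connected and that their order is a prime $N\ge3$. Let $L_1,L_2$ be
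their vertex--edge incidence graphs, with the vertices on level $0$. The disjoint
union $L=L_1+L_2$ has no twins. If $L_1\cong L_2$, then $L$ is the
$\otimes$-product of $L_1$ and two disjoint arcs, so $\Phi(L)$ is composite.
Conversely, if $\Phi(L)$ is composite, the common factor in the claim has $N$
vertices on level $0$. Its cofactor in $L_i$ has one vertex on level $0$ and no
twins, so it is a single arc. Hence $L_1\cong L_2$.
\end{proof}

\begin{rem}\label{rem:nonunique}
Let $1$ be a single arc, and let $x$ be the path with four vertices, graded by its
bipartition. By the claim, $\Phi(1+x)$, $\Phi(1+x+x^2)$ and $\Phi(1+x^3)$ are
prime. They have $9$, $49$ and $81$ vertices. The classical identity
$(1+x+x^2)(1+x^3)=(1+x)(1+x^2+x^4)$, see \cite{NH}, now shows that the PFD of a
strongly connected aperiodic digraph need not be unique.
\end{rem}

For larger periods the problem contains the search for automorphisms of
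prescribed order. Problems of this kind were shown to be NP-complete by Lubiw
\cite{Lu} and Lalonde \cite{La}. For part (b) below we use Lalonde's theorem: it is
NP-complete to decide whether a bipartite graph has an automorphism of order two
that interchanges its two sides.

\begin{thm}\label{thm:NP}
It is NP-complete to decide whether $G$ is composite
\begin{enumerate}[(a)]
\item for strongly connected digraphs $G$ of period $p$, for each fixed $p\ge2$;
\item for connected bipartite graphs $G$.
\end{enumerate}
\end{thm}

\begin{proof}
Membership in NP is clear. Let $G$ be strongly connected of period $p$. Its
vertices fall into classes indexed by $\Z_p$, and each arc leads from one class to
the next. Suppose that all classes have the same prime size $N$. We first show:

\begin{itemize}
\item[($*$)] $G$ is composite if and only if there are a factorization $p=rr'$ with
$r>1$ and $\gcd(r,r')=1$, and an automorphism $\sigma$ with $\sigma^r=\id$ that
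shifts the classes by some $e$ with $e\equiv1\pmod r$ and $r'\mid e$.
\end{itemize}

If $G\cong A\times B$, then $A$ and $B$ are strongly connected, their periods
$r,r'$ are coprime, and $p=rr'$ \cite{McA}. The classes of $G$ are all products
$A_i\times B_j$ of classes of the factors. As $N$ is prime, we may assume that all
$|A_i|=1$. Then $A$ is a directed cycle of length $r$, and its rotation gives
$\sigma$. Conversely, each orbit of such a $\sigma$ has exactly one vertex in each
residue class modulo $r$. So $G$ is the product of the directed $r$-cycle and the
quotient $G/\langle\sigma\rangle$.

(a) Let $q_0$ be the largest prime divisor of $p$. We reduce from
$q_0^2$-colorability. Given a graph $X$ with at least one edge, orient its edges
and build the following relational structure.
\begin{itemize}
\item For each vertex or edge $w$ of $X$ there is a copy $K_w$ of $\Z_p^2$. It has
its own color, and two binary relations that describe the addition of $(1,0)$ and
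of $(0,1)$.
\item For each edge $w=uv$ there is the ternary relation
$\{(x,y,x-y)\}\subseteq K_u\times K_v\times K_w$.
\item For each edge $w$ there is a set $K_w\times\Z_p$, with its projection to $K_w$
and the map $(x,i)\mapsto(x,i+1)$.
\end{itemize}
An automorphism $g$ is given by arbitrary $c_v\in\Z_p^2$ for the vertices $v$ and
arbitrary maps $f_w:K_w\to\Z_p$ for the edges $w=uv$. It translates $K_v$ by $c_v$,
translates $K_w$ by $c_w=c_u-c_v$, and sends $(x,i)$ to $(x+c_w,i+f_w(x))$. Let
$\tau$ be the central automorphism with all $c_v=0$ and all $f_w=1$.

Let $r>1$ divide $p$, let $q$ be a prime divisor of $r$, and let $\varepsilon$ be
coprime to $r$. Suppose that $g^r=\tau^{-\varepsilon}$. Then $c_v=(p/r)d_v$ with
$d_v\in\Z_r^2$. If $d_u\equiv d_v\pmod q$ for an edge $w=uv$, then $g^{r/q}$ acts on
a set $\{x\}\times\Z_p$ as a translation by some $j$. This gives
$qj\equiv-\varepsilon\pmod p$, which is impossible. So $d_v \bmod q$ is a proper
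coloring of $X$ with $q^2\le q_0^2$ colors.

Conversely, let $r$ be a power of $q_0$, and let $d_v\in\{0,\dots,q_0-1\}^2$ be a
proper coloring. Put $c_v=(p/r)d_v$. Then each $c_w$ has order exactly $r$. If $f_w$
is chosen with sum $-\varepsilon$ on each coset of $\langle c_w\rangle$, then
$g^r=\tau^{-\varepsilon}$.

By standard gadgets \cite{Mi}, convert the structure in polynomial time into a
connected simple graph with the same automorphism group. Take its vertex--edge
incidence order, and add a disjoint chain of at least three elements so that the
total size is a prime $N$. The resulting poset $U$ still has the same automorphism
group. Consider the infinite digraph on $U\times\Z$ with
\[
(x,t)\to(y,t+1)\iff x\not\le y ,
\]
and let $G$ be its quotient under the identification $(x,t+p)\sim(\tau x,t)$.
Between consecutive classes there are all arcs between the chain and the rest of
$U$, in both directions, and also some arcs within the chain. Hence for all large
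$\ell$, every vertex reaches every vertex $\ell$ classes later by a directed walk of
length $\ell$. So $G$ is strongly connected of period $p$, and its classes have size
$N$.

An automorphism $\sigma$ as in ($*$) lifts to a map $(x,t)\mapsto(g_tx,t+e)$ such
that $x\le y$ if and only if $g_tx\le g_{t+1}y$. Taking $y=x$ gives
$g_tx\le g_{t+1}x$ for all $x$. Since $U$ is finite, this forces $g_t=g_{t+1}$. Thus
all $g_t$ equal one automorphism $g$ of $U$. Conversely, every automorphism $g$ of
$U$ commutes with $\tau$ and so defines a shift of $G$ by $e$. Write
$e=r'\varepsilon$, so that $\varepsilon$ is coprime to $r$. Then $\sigma^r=\id$ is
equivalent to $g^r=\tau^{-\varepsilon}$. By ($*$), if $G$ is composite then $X$ is
$q_0^2$-colorable. The converse follows by taking for $r$ the largest power of
$q_0$ that divides $p$.

(b) Let $L$ be an instance of Lalonde's problem. We may assume that its sides have
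equal size. Add a new vertex to each side and join it to all vertices of the other
side, including the other new vertex. Attach the same positive number of leaves to
both new vertices, so that each side has prime size $N$. The resulting graph $G$ is
connected and bipartite, and the two new vertices are its only vertices of degree
$N$. Deleting them leaves $L$ together with equally many isolated vertices on each
side. Hence $G$ has an involution that interchanges the sides if and only if $L$
has one. By ($*$) with $p=2$, this holds if and only if $G$ is composite.
\end{proof}

\section{Summary and Outlook}

Aperiodic digraphs can be factored with respect to the direct product in
quasipolynomial time, although their prime factors are not unique. For every other
period the problem is NP-hard, already for strongly connected digraphs. Thus,
unless all problems in NP can be solved in quasipolynomial time, connected digraphs
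of period $p$ without sources and sinks admit a quasipolynomial factorization
algorithm exactly when $p=1$. Under the same assumption this also answers the
questions from \cite{CMM} mentioned in the introduction: primality testing is
harder than isomorphism testing, already for connected bipartite graphs.

Two problems remain open. First, we do not know whether factoring aperiodic
digraphs reduces to graph isomorphism in \emph{polynomial} time. Apart from the
isomorphism tests, the only superpolynomial ingredient of the algorithm is
Lemma~\ref{lem:split}. Second, the method does not cover connected digraphs of
period one that have sources or sinks. For these, Lemma~\ref{lem:components}(a)
fails, and a different hierarchy would be needed.

\begin{thebibliography}{99}

\bibitem{Ba} L.~Babai, Graph isomorphism in quasipolynomial time, Proc. 48th STOC (2016) 684--697; arXiv:1512.03547.

\bibitem{BKN} L.~Barto, M.~Kozik, T.~Niven, The CSP dichotomy holds for digraphs with no sources and no sinks, SIAM J. Comput. 38 (2009) 1782--1802.

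\bibitem{CMM} L.~Calderoni, L.~Margara, M.~Marzolla, Direct product primality testing of graphs is GI-hard, arXiv:2003.01591.

\bibitem{CMM2} L.~Calderoni, L.~Margara, M.~Marzolla, A heuristic for direct product graph decomposition, arXiv:2107.03133.

\bibitem{CS} A.~Chuyoon, A.~Shpilka, On factorization of sparse polynomials of bounded individual degree, arXiv:2603.07589.

\bibitem{Fei} J.~Feigenbaum, Directed Cartesian-product graphs have unique factorizations that can be computed in polynomial time, Discrete Appl. Math. 15 (1986) 105--110.

\bibitem{FS} J.~Feigenbaum, A.~A. Sch\"affer, Finding the prime factors of strong direct product graphs in polynomial time, Discrete Math. 109 (1992) 77--102.

\bibitem{Gao} S.~Gao, Factoring multivariate polynomials via partial differential equations, Math. Comp. 72 (2003) 801--822.

\bibitem{GS} P.~Gille, T.~Szamuely, Central Simple Algebras and Galois Cohomology, Cambridge University Press, 2006.

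\bibitem{HI09} R.~Hammack, W.~Imrich, On Cartesian skeletons of graphs, Ars Math. Contemp. 2 (2009) 191--205.

\bibitem{HI14} R.~Hammack, W.~Imrich, Fast recognition of direct and strong products, Ars Math. Contemp. 7 (2014) 487--497.

\bibitem{HIK} R.~Hammack, W.~Imrich, S.~Klav\v zar, Handbook of Product Graphs, 2nd ed., CRC Press, 2011.

\bibitem{He} H.~A. Helfgott, Graph isomorphisms in quasi-polynomial time, translated by J.~Bajpai and D.~Dona, arXiv:1710.04574.

\bibitem{HM} M.~Hellmuth, T.~Marc, On the Cartesian skeleton and the factorization of the strong product of digraphs, arXiv:1401.4965.

\bibitem{Im} W.~Imrich, Factoring cardinal product graphs in polynomial time, Discrete Math. 192 (1998) 119--144.

\bibitem{IK1} W.~Imrich, W.~Kl\"ockl, Factoring directed graphs with respect to the cardinal product in polynomial time, Discuss. Math. Graph Theory 27 (2007) 593--601.

\bibitem{IK2} W.~Imrich, W.~Kl\"ockl, Factoring directed graphs with respect to the cardinal product in polynomial time II, Discuss. Math. Graph Theory 30 (2010) 461--474.

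\bibitem{IP} W.~Imrich, I.~Peterin, Recognizing Cartesian products in linear time, Discrete Math. 307 (2007) 472--483.

\bibitem{La} F.~Lalonde, Le probl\`eme d'\'etoiles pour graphes est NP-complet, Discrete Math. 33 (1981) 271--280.

\bibitem{LMS} J.~Lauri, R.~Mizzi, R.~Scapellato, Two-fold automorphisms of graphs, Australas. J. Combin. 49 (2011) 165--176.

\bibitem{Lo67} L.~Lov\'asz, Operations with structures, Acta Math. Acad. Sci. Hungar. 18 (1967) 321--328.

\bibitem{Lo71} L.~Lov\'asz, On the cancellation law among finite relational structures, Period. Math. Hungar. 1 (1971) 145--156.

\bibitem{Lu} A.~Lubiw, Some NP-complete problems similar to graph isomorphism, SIAM J. Comput. 10 (1981) 11--21.

\bibitem{McA} M.~H. McAndrew, On the product of directed graphs, Proc. Amer. Math. Soc. 14 (1963) 600--606.

\bibitem{McK} R.~McKenzie, Cardinal multiplication of structures with a reflexive relation, Fund. Math. 70 (1971) 59--101.

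\bibitem{Mi} G.~L. Miller, Graph isomorphism, general remarks, J. Comput. System Sci. 18 (1979) 128--142.

\bibitem{NH} T.~Nakayama, J.~Hashimoto, On a problem of G.~Birkhoff, Proc. Amer. Math. Soc. 1 (1950) 141--142.

\bibitem{NG} \'E.~Naquin, M.~Gadouleau, Factorisation in the semiring of finite dynamical systems, Theoret. Comput. Sci. 998 (2024).

\bibitem{Ni} H.~Niederreiter, A new efficient factorization algorithm for polynomials over small finite fields, Appl. Algebra Engrg. Comm. Comput. 4 (1993) 81--87.

\bibitem{vdW} C.~E. van de Woestijne, Factors of disconnected graphs and polynomials with nonnegative integer coefficients, arXiv:1103.0709.

\end{thebibliography}

\end{document}
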